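\documentclass[twocolumn,aps]{revtex4-2}
\usepackage{amsmath}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{Maximal Conductance of a Magnetic Domain Wall of Given Width
in the Double Exchange Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how transparent a $180^\circ$ domain wall of width $L$ can be in
the double exchange model. At low carrier density every transmission
eigenvalue obeys $T\le\gamma^2(k_{\rm F}\ell)^2$, with $\gamma\simeq0.5638$
and $\ell\le L+2t/J_{\rm H}$. This holds on the lattice in any dimension,
including curved and noncoplanar walls, and $\gamma$ cannot be lowered.
We also obtain the sharp low-density bound on the total conductance. For a
chain, the maximal transmission of a wide wall and a profile attaining it are
found at every energy. Perfect transmission requires
$k_{\rm F}\ell\ge\xi_*\simeq2.358$. Consequences for the manganese oxides are
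discussed.

\vspace{3mm}\noindent
[{\bf\small KEYWORD}: double exchange model, domain wall resistance,
transmission bound, La$_{1-x}$Sr$_x$MnO$_3$]
\end{abstract}

\maketitle

The large magnetoresistance of double exchange ferromagnets such as
La$_{1-x}$Sr$_x$MnO$_3$ \cite{tokura} has drawn attention to the resistance of
their domain walls. The Hund coupling $J_{\rm H}$ ties the spin of an
$e_{\rm g}$ carrier to the local $t_{\rm 2g}$ spin. For $J_{\rm H}=\infty$,
two sites whose spins make an angle $\theta_{ij}$ are connected by a hopping
of modulus \cite{AH}
\begin{equation}
|t_{ij}|=t\cos(\theta_{ij}/2),
\end{equation}
so that a wall narrows the band locally. Yamanaka and Nagaosa \cite{YN}
treated a chain in which the spin turns by the same angle on every bond of the
wall. They found that this linear wall reflects slow carriers even when it is
wide. They expected orbital textures to lower the conductance further, and
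left the effect of curvature in two and three dimensions open.

Yamanaka and Koma \cite{YK} later derived a $\tanh$ wall from the XXZ model,
and found numerically that its transmission vanishes at the band edge for
finite Hund coupling. Brey \cite{brey} computed the conductance of a flat
$\tanh$ wall in three dimensions. Golosov \cite{golosov} showed that walls may
also be abrupt or contain an antiferromagnetic stripe. These transport
calculations, like those for itinerant ferromagnets \cite{itinerant}, start
from a prescribed profile. The general bounds of one-dimensional scattering
theory \cite{visser} likewise take a given scalar potential as input. We know
of no earlier bound that depends on the width of the wall alone.

In this paper we derive such a bound and show that it is attained. The
blockade then holds for all textures at once, and at low density neither
curvature nor orbital structure can make a wall more transparent than the best
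flat one. The main results are eqs.~(\ref{main}), (\ref{low}) and
(\ref{total}).

We consider a wire of arbitrary finite cross section, and set $t$ and the
lattice constant to unity. Let $\psi_n$ be the vector of amplitudes in the
$n$-th layer, with components labelled by transverse site, spin and orbital.
At the energy $E=-2\cos k$, $0<k<\pi$, it obeys
\begin{gather}
-\psi_{n+1}-\psi_{n-1}+W_n\psi_n=E\psi_n, \label{model}\\
W_n=H_\perp+J_{\rm H}\sum_{i\in n}
(1-\vec S_i\cdot\vec\sigma)\,|i\rangle\langle i|+U_n .\nonumber
\end{gather}
Here $\vec S_i$ is a unit vector, $H_\perp$ is the transverse hopping shifted
so that its lowest eigenvalue is zero, and $U_n\ge0$ contains potentials and
orbital fields. The spins point up for $n\le0$ and down for $n\ge L\ge1$, and
are arbitrary in between. For $J_{\rm H}=\infty$, eq.~(\ref{model}) is
projected on the local spin directions. Only two properties of the model are
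used:
\begin{itemize}
\item[(A)] $W_n\ge0$ for every $n$.
\item[(B)] In each of the leads $n\le0$ and $n\ge L$, $W_n$ is independent of
$n$, conserves the spin component along the magnetization, and is at least
$2J_{\rm H}$ on the minority spin.
\end{itemize}

An eigenvalue $\lambda_\alpha$ of $W_n$ in a lead gives either an open
channel, $\cos q_\alpha=\cos k+\lambda_\alpha/2$ with $0<q_\alpha\le k$, or a
closed one, $\cosh\kappa_\alpha=\cos k+\lambda_\alpha/2$. We assume that the
system is half metallic, $E+2<2J_{\rm H}$. The minority channels are then
closed, with $\kappa_\alpha\ge\kappa$, where $\cosh\kappa=\cos k+J_{\rm H}$.
We define
\begin{equation}
\delta=\frac1{J_{\rm H}+\sinh\kappa},\qquad \ell=L+2\delta,\qquad \xi=k\ell,
\end{equation}
and take $\xi<\pi$. By a \emph{chain} we mean a system in which each lead has
only one majority channel, with $q=k$. For all other wires we take
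$\xi\le\pi/2$, so that $k\le\pi/2$.

Let $\psi_n$ be any scattering state incident from the left, and let $T$ be
the transmitted fraction of its flux. A bound on $T$ is a bound on every
transmission eigenvalue. We may suppose $T>0$, and write
\begin{equation}
T=\sech^2D,\qquad D\ge0 .
\end{equation}

We first pass to a continuous coordinate without approximation, using the
correspondence between tight-binding and Kronig--Penney models
\cite{bellissard}. For $n\le z\le n+1$ and $0\le n<L$, put
\begin{equation}
\psi(z)=\frac{\psi_n\sin k(n+1-z)+\psi_{n+1}\sin k(z-n)}{\sin k}.
\end{equation}
Then $\psi''+k^2\psi=0$ between the layers. At an interior layer $\psi'$ jumps
by $\rho W_n\psi_n$, where $\rho=k/\sin k\ge1$. We continue $\psi$ to
$-\delta\le z\le0$ channel by channel. For open, closed majority and minority
channels, respectively, the lattice solution is replaced as follows:
\begin{align}
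Ae^{iq_\alpha n}+Be^{-iq_\alpha n}&\to Ae^{iv_\alpha z}+Be^{-iv_\alpha z},
\nonumber\\
Be^{\kappa_\alpha n}&\to B\exp(z\rho\sinh\kappa_\alpha),\label{leads}\\
Be^{\kappa_\alpha n}&\to B\sin k(z+\delta)/\sin k\delta .\nonumber
\end{align}
Here $v_\alpha=\rho\sin q_\alpha\le k$. Each of these functions satisfies
$\psi_\alpha^*(\psi_\alpha''+k^2\psi_\alpha)\ge0$. The expressions on the left
hold up to $n=1$, and so they fix the jump of $\psi_\alpha'$ at $z=0$. This
jump is $\psi_\alpha(0)$ times $\rho\lambda_\alpha/2$ in a majority channel,
and $\psi_\alpha(0)$ times
\[
\rho(e^{\kappa_\alpha}-\cos k)-k\cot k\delta
\]
in a minority channel. The last factor is nonnegative because
$k\cot k\delta\le1/\delta=e^\kappa-\cos k$. The right end is treated in the
same way, with only outgoing waves, of amplitudes $C_\alpha$, in the open
channels.

We shift the origin so that $\psi$ is defined for $0\le z\le\ell$. The
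minority components vanish at both ends, and therefore
\begin{equation}
\psi^\dagger(\psi''+k^2\psi)\ge0,\qquad \psi(0)^\dagger\psi(\ell)=0 .
\label{two}
\end{equation}
The first expression is real and includes the delta functions at the layers.
For $J_{\rm H}=\infty$ the projection does not affect scalar products with
$\psi_n$, and $\psi_0$ and $\psi_L$ have no minority components. In that case
(\ref{two}) holds for every small $\delta>0$, and we let $\delta\to0$ at the
end.

Next we reduce the many channels to one. Write
\[
N=|\psi|^2,\qquad X+ij=\psi^\dagger\psi' .
\]
By (\ref{two}) the current $j$ is constant. It is positive, so $N$ never
vanishes. Define $m=(X+ij)/N$ and $\nu=|\psi'-m\psi|/|\psi|$. Since
$|\psi'|^2/N=|m|^2+\nu^2$, differentiation gives
\begin{equation}
m'+m^2+k^2=V\equiv\nu^2+\frac{\psi^\dagger(\psi''+k^2\psi)}{N}.
\end{equation}
The quantity $\nu$ is the speed of the ray of $\psi$ in the Fubini--Study
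metric, in which orthogonal rays are a distance $\pi/2$ apart \cite{AA}. Hence
the scalar function $F=|\psi(0)|\exp\int_0^zm\,dz$ satisfies
\begin{equation}
F''+k^2F=VF,\qquad V\ge\nu^2,\qquad \int_0^\ell\nu\,dz\ge\frac\pi2 ,
\label{scalar}
\end{equation}
with $|F|^2=N$ and $F^*F'=X+ij$. The potential $V$ depends on the scattering
state, but the constraints in (\ref{scalar}) do not. They are all that we need
to know about the interior of the wall.

To exploit them we introduce a parameter $b\ge0$ and set
\begin{equation}
\omega=\sqrt{\frac{\pi^2}4-b^2},\qquad
\sinh a=\frac{\cos\xi-\cos\omega}{\sin\xi},
\label{ab}
\end{equation}
and $c=k\sinh a$. Imaginary $\omega$ is allowed, and $\omega=0$ is understood
as a limit. We change the coordinate by the lens transformation of the
harmonic oscillator \cite{lens},
\begin{equation}
\tan\omega\Bigl(\tau-\frac12\Bigr)=\Gamma\tan ky,\qquad
\Gamma=\frac{\tan(\omega/2)}{\tan(\xi/2)},
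\label{tau}
\end{equation}
where $y=z-\ell/2$. The variable $\tau$ increases from $0$ to $1$, and
\[
p\equiv\frac{dz}{d\tau}
=\frac{\omega}{k\Gamma}\bigl(\cos^2ky+\Gamma^2\sin^2ky\bigr)>0 .
\]
Direct differentiation shows that
\begin{gather}
(\sqrt p\,)''+k^2\sqrt p=\omega^2p^{-3/2},\nonumber\\
p(0)=p(\ell)=\frac{\omega\sin\xi}{k\sin\omega},\qquad
\frac{p'(\ell)}{2p(\ell)}=-\frac{p'(0)}{2p(0)}=c .
\label{pprop}
\end{gather}

Let $h$ be any real solution of the equation in (\ref{scalar}). We put
$h=\sqrt p\,e^{b\tau}\eta(\tau)$, the exponential being a weight of Agmon's
type \cite{agmon}. With dots denoting $d/d\tau$,
\begin{gather*}
\ddot\eta+2b\dot\eta=(p^2V-\pi^2/4)\,\eta,\\
\eta\dot\eta+b\eta^2=e^{-2b\tau}\Bigl(hh'-\frac{p'}{2p}h^2\Bigr).
\end{gather*}
Integrating the derivative of the second line, we find
\begin{equation}
Q_0+e^{-2b}Q_1=\int_0^1\Bigl[\dot\eta^2
+\Bigl(p^2V-\frac{\pi^2}4\Bigr)\eta^2\Bigr]d\tau ,
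\label{identity}
\end{equation}
where $Q_0=-h(h'+ch)|_{z=0}$ and $Q_1=h(h'-ch)|_{z=\ell}$.

The right side of (\ref{identity}) is nonnegative. Indeed
$\int p\nu\,d\tau\ge\pi/2$, so there is an angle $\beta(\tau)$ with
$\beta(0)=0$, $\beta(1)=\pi/2$ and $0\le\dot\beta\le p\nu$. The functions
$Y_1=\eta\cos\beta$ and $Y_2=\eta\sin\beta$ satisfy
\[
Y_1^2+Y_2^2=\eta^2,\qquad
\dot Y_1^2+\dot Y_2^2\le\dot\eta^2+p^2V\eta^2 .
\]
Each of them vanishes at one end of the unit interval, and therefore
$\int\dot Y_i^2\,d\tau\ge(\pi^2/4)\int Y_i^2\,d\tau$. This proves the
assertion. Eigenvalue bounds of this kind, and the passage to two Cartesian
components, are known from Schr\"odinger operators on curves \cite{curves}.

Now take $h=h_1\,{\rm Re}\,F+h_2\,{\rm Im}\,F$ and regard $Q_0$ and $Q_1$ as
quadratic forms in $(h_1,h_2)$. Each is a product of two linear forms whose
determinant is $\pm j$, since $j$ is the Wronskian of ${\rm Re}\,F$ and
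${\rm Im}\,F$. Both symmetric matrices thus have the determinant $-j^2/4$. We
write their traces as
\begin{align}
-X(0)-cN(0)&=j\sinh s_0,\nonumber\\
X(\ell)-cN(\ell)&=j\sinh s_1 .
\end{align}
The eigenvalues of $Q_i$ are then $\frac j2e^{s_i}$ and $-\frac j2e^{-s_i}$.
Evaluating $Q_0+e^{-2b}Q_1\ge0$ on the eigenvector of $Q_0$ with negative
eigenvalue gives $-e^{-s_0}+e^{s_1-2b}\ge0$, that is,
\begin{equation}
s_0+s_1\ge2b .
\label{master}
\end{equation}
In the hyperbolic picture of transfer matrices \cite{hyperbolic}, $s_0$ and
$s_1$ are the signed distances of $m(0)$ and $m(\ell)$ from the geodesics
${\rm Re}\,m=-c$ and ${\rm Re}\,m=c$.

It remains to insert the boundary values. Suppose first that $c\ge0$. At the
right end $X\le0$ and $j=\sum v_\alpha|C_\alpha|^2\le kN$, so that
$s_1\le-a$. At the left end the closed channels contribute nonpositive terms
to $-X-cN$. An open channel contributes at most
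\[
-c(|A|^2+|B|^2)+2\sqrt{c^2+v_\alpha^2}\,|A||B| .
\]
In terms of the fluxes $I_\alpha=v_\alpha|A|^2$ and
$R_\alpha=v_\alpha|B|^2$, this is
\[
-(I_\alpha+R_\alpha)\sinh a_\alpha+2\sqrt{I_\alpha R_\alpha}\cosh a_\alpha ,
\]
where $\sinh a_\alpha=c/v_\alpha$. The expression decreases with $a_\alpha$,
and $a_\alpha\ge a$, so we may replace $a_\alpha$ by $a$. We sum over
$\alpha$ and use the Schwarz inequality. The total fluxes satisfy $I-R=j$ and
$R/I=\tanh^2D$, and we obtain
\[
\sinh s_0\le-\sinh a\cosh2D+\cosh a\sinh2D ,
\]
or $s_0\le2D-a$. A chain has $v=k$ and no closed majority channel, so there
both estimates hold for either sign of $c$. Inserting them in (\ref{master})
yields
\begin{equation}
D\ge\Phi(b)\equiv b+{\rm arsinh}\,
\frac{\cos\xi-\cos\sqrt{\pi^2/4-b^2}}{\sin\xi}.
\label{Dbound}
\end{equation}
This holds for every $b\ge0$ in a chain, and for $b^2\le\pi^2/4-\xi^2$ in any
wire.

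We now show that (\ref{Dbound}) is attained. Take $J_{\rm H}=\infty$ and a
flat coplanar wall whose polar angle $\theta$ is a fixed smooth function of
$z/L$, and let $L\to\infty$ at fixed $\xi$. With
$t_n=\cos[(\theta_{n+1}-\theta_n)/2]$, the amplitudes $\varphi_n$ in the
channel $q=k$ obey
\begin{multline*}
t_n(\varphi_{n+1}-\varphi_n)-t_{n-1}(\varphi_n-\varphi_{n-1})\\
=(2\cos k-t_n-t_{n-1})\varphi_n .
\end{multline*}
The coefficient on the right is $\theta'^2/4-k^2+O(L^{-3})$ inside the wall
and $O(L^{-2})$ at its two edges. This is a convergent difference scheme for
(\ref{scalar}) with $V=\theta'^2/4$, so the lattice transmission tends to that
of this barrier. We choose
\begin{equation}
\theta(z)=\pi\tau(z)=\frac\pi2+\frac\pi\omega\arctan(\Gamma\tan ky).
\label{profile}
\end{equation}
Then $p^2V=\pi^2/4$, and the even and odd solutions are
$\sqrt p\cosh b(\tau-\frac12)$ and $\sqrt p\sinh b(\tau-\frac12)$. Their
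logarithmic derivatives at $z=\ell$ are
\[
\Lambda_{\rm e}=c+g\tanh\frac b2,\qquad
\Lambda_{\rm o}=c+g\coth\frac b2,
\]
with $g=b/p(\ell)$. The formula for a symmetric barrier gives
\begin{align}
\sinh D&=\frac{|k^2+\Lambda_{\rm e}\Lambda_{\rm o}|}
{k\,|\Lambda_{\rm o}-\Lambda_{\rm e}|}\label{sym}\\
&=\Bigl|\sinh a\cosh b+\frac{g^2+k^2\cosh^2a}{2kg}\sinh b\Bigr| .\nonumber
\end{align}
On the other hand, (\ref{ab}) and (\ref{pprop}) give
$\Phi'(b)=1-g/(k\cosh a)$. At a stationary point of $\Phi$, eq.~(\ref{sym})
therefore becomes $D=|\Phi(b)|$. If $\Phi(b)\ge0$ there, the wall
(\ref{profile}) saturates (\ref{Dbound}), and the point must be a global
maximum of $\Phi$. The condition $\Phi'(b)=0$ simplifies to
\begin{equation}
\cos\xi\cos\omega=1-\frac{\pi^2}{8}\,\frac{\sin^2\omega}{\omega^2}.
\label{stat}
\end{equation}

Such a point exists whenever $\sup\Phi>0$, because $\Phi'(0)=1$ and
$\Phi\to\ln\sin\xi\le0$ as $b\to\infty$. The inequality $\Phi(b)>0$ is
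equivalent to
\[
|\xi-\arctan\sinh b|<\arccos(\cos\omega/\cosh b).
\]
These intervals of $\xi$ are nonempty and move continuously with $b$. They
start from $|\xi|<\pi/2$ and shrink to the point $\pi/2$ as $b\to\infty$.
Hence $\sup\Phi>0$ exactly for $\xi<\xi_*$, where
\begin{equation}
\xi_*=\max_{b}\Bigl[\arctan\sinh b+\arccos\frac{\cos\omega}{\cosh b}\Bigr]
\simeq2.358 .
\end{equation}
The maximum lies at $\omega\simeq1.72i$. At $\xi=\xi_*$ this value of $b$ is a
stationary point with $\Phi=0$, and the wall (\ref{profile}) has $T=1$. The
same wall fits into any wider slab.

For a general wire we need a stationary point with $c\ge0$. At $\omega=\xi$ we
have $c=0$ and $\Phi'=1-b/\xi$, which is nonpositive when
$\xi\le\xi_1\equiv\pi/(2\sqrt2)$. Since $\Phi'(0)=1$, the required point
exists in that range. We have thus proved
\begin{equation}
T\le T_*(\xi)\equiv\sech^2\Bigl[\max_{b\ge0}\Phi(b)\Bigr]
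\label{main}
\end{equation}
for every wall in a chain when $\xi\le\xi_*$, and for every wall in any wire
when $\xi\le\xi_1$. In both cases equality is reached, for
$J_{\rm H}=\infty$ and $L\to\infty$, by the profile (\ref{profile}) with
$\omega$ determined from (\ref{stat}).

For a general wire with $\xi_1<\xi<\pi/2$, the choice $\omega=\xi$ gives
\begin{equation}
T\le\sech^2\sqrt{\pi^2/4-\xi^2}.
\label{window}
\end{equation}
This too is optimal under (A) and (B). It is reached in the same limit by the
linear wall, if a uniform potential lowers the wave number in the leads to
$\sqrt{\pi^2/4-\xi^2}/\ell$.

As $\xi\to0$, eq.~(\ref{stat}) reduces to
$\omega_0=(\pi/2)\cos(\omega_0/2)$. Thus $\omega_0\simeq1.2663$ and
$b_0\simeq0.9294$, and we define
\begin{equation}
\gamma=\frac{e^{-b_0}}{1-\cos\omega_0}\simeq0.5638 .
\end{equation}
The choice $b=b_0$ is allowed in any wire for $\xi\le\omega_0$. With
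$u=1-\cos\xi\le1$ it gives
\begin{align*}
\sin\xi\cosh\Phi={}&\cosh b_0\sqrt{(1-\cos\omega_0)^2+2u\cos\omega_0}\\
&+\sinh b_0\,(1-\cos\omega_0-u).
\end{align*}
By concavity the square root is at least $1-\cos\omega_0+0.343u$. The right
side is therefore at least $1/\gamma-0.57u\ge(1-u/3)/\gamma$. Since
$1-u/3=(2+\cos\xi)/3\ge\sin\xi/\xi$, we conclude that in every dimension
\begin{equation}
T\le\gamma^2(k\ell)^2<\frac{(k\ell)^2}{\pi}\qquad(k\ell\le\omega_0).
\label{low}
\end{equation}

\begin{table}[b]
\caption{The maximal transmission (\ref{main}), and the transmission of the
linear wall of ref.~\cite{YN} in the wide-wall limit.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
$\xi$ & $\omega$ & $T_*$ & linear wall\\ \hline
$\to0$ & $\omega_0$ & $0.318\,\xi^2$ & $0.306\,\xi^2$\\
$\xi_1\simeq1.111$ & $\xi_1$ & $0.353$ & $0.353$\\
$\pi/2$ & $\pi/4$ & $0.633$ & $0.618$\\
$\xi_*\simeq2.358$ & $1.72i$ & $1$ & $0.92$
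\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares $T_*$ with the linear wall, which is a rectangular
barrier of height $\pi^2/4\ell^2$. The shape of the optimum can be read from
(\ref{profile}). Below $\xi_1$ we have $\Gamma>1$, and the rotation is
concentrated near the center of the wall. At $\xi=\xi_1$ the linear wall is
itself optimal. Above $\xi_1$ the rotation moves to the two edges, which form
a resonant cavity. In this way $T=1$ is reached at $45\%$ of the energy needed
by the linear wall, whose first resonance lies at $\xi=\sqrt5\,\pi/2$.

The total conductance obeys a stronger bound than the sum of (\ref{low}) over
channels, because slow channels transmit less. Take $c>0$, so that $s_1\le0$.
Then (\ref{master}) implies $\sinh s_0\ge e^{2b}\sinh(-s_1)$, and hence
\[
-X(0)-cN(0)\ge e^{2b}c\sum_\beta|C_\beta|^2 .
\]
In an open channel at the left end,
$\psi_\alpha'=2iv_\alpha A_\alpha-iv_\alpha\psi_\alpha$, where $A_\alpha$ is
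the incoming amplitude at that point. Therefore
$-X(0)\le2[N(0)\sum v_\alpha^2|A_\alpha|^2]^{1/2}$, and completing the square
gives
\[
-X(0)-cN(0)\le\frac1c\sum_\alpha v_\alpha^2|A_\alpha|^2 .
\]
The matrix $M$ that maps $(v_\alpha A_\alpha)$ to $(C_\beta)$ thus has norm at
most $e^{-b}/c$. The Landauer formula reads
$G=(e^2/h)\sum v_\alpha v_\beta|M_{\beta\alpha}|^2$. We use
$2v_\alpha v_\beta\le v_\alpha^2+v_\beta^2$, and the fact that every row and
column of $M$ has length at most $\|M\|$. For two leads with the same open
channels and $\xi<\omega_0$, the result is
\begin{equation}
G\le\frac{e^2}{h}
\left[\frac{e^{-b_0}\sin\xi}{\cos\xi-\cos\omega_0}\right]^2
\sum_\alpha\frac{\sin^2q_\alpha}{\sin^2k}.
\label{total}
\end{equation}
The squared bracket equals $\gamma^2\xi^2[1+O(\xi^2)]$.

A single flat wall attains this leading term in all channels simultaneously.
It is the $k\to0$ form of (\ref{profile}),
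\begin{equation}
\theta=\frac\pi2+\frac{\pi}{\omega_0}
\arctan\Bigl(\frac{2y}{\ell}\tan\frac{\omega_0}2\Bigr).
\end{equation}
A flat wall does not mix the transverse channels. At zero energy this one has
$c=g=(1-\cos\omega_0)/\ell$, and $\Lambda_{\rm e}$ and $\Lambda_{\rm o}$ are
analytic in the energy. The first line of (\ref{sym}) then gives
$T_\alpha=\gamma^2(q_\alpha\ell)^2[1+O(\xi^2)]$, which also shows that
$\gamma$ in (\ref{low}) is optimal. For a wide $d$-dimensional sample with a
parabolic band, the average of $q_\alpha^2/k^2$ over the channels is
$2/(d+1)$. The largest conductance of a wide wall, relative to the value $G_0$
without a wall, is therefore
\begin{equation}
\frac{G_{\max}}{G_0}=\frac{2\gamma^2}{d+1}(k_{\rm F}\ell)^2
\bigl[1+O(k_{\rm F}^2\ell^2)\bigr].
\label{ratio}
\end{equation}

We finally turn to the manganese oxides. Following ref.~\cite{YN}, we take
ferromagnetic planes with $J_{\rm H}=\infty$, $L=5$ and
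$k_{\rm F}^2\simeq4\pi x$. Equation (\ref{low}) becomes
$T\le4xL^2=100x$ for $x\lesssim0.005$, whatever the spins and orbitals do
inside the wall. This is a rigorous form of the blockade. At the critical
concentration $x_{\rm c}\simeq0.02$ estimated in ref.~\cite{YN}, however,
$k_{\rm F}L\simeq2.5$ already exceeds $\xi_*$. In the wide-wall approximation,
a suitably shaped wall is then transparent at normal incidence.

Two further effects fit into (A) and (B). A charged wall
\cite{brey,golosov} may create an attractive potential within the slab. The
bounds for a general wire then hold with $E+2$ measured from the minimum of
that potential. For a single carrier, the spins inside the slab may also be
quantum mechanical. We include their states in $\psi_n$, and add their
Hamiltonian, measured from its ground state, to every $W_n$. Since
$1-\vec S\cdot\vec\sigma/S\ge0$ for a spin of length $S$, the bounds on $T$
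for a general wire then cover inelastic transmission as well.

In summary, the width of a domain wall alone limits its conductance in the
double exchange model. We have found the exact limit at all energies for a
chain, and at low density in any dimension. The inequalities hold for finite
$L$ and $J_{\rm H}$, and their sharpness has been shown for
$J_{\rm H}=\infty$ and $L\to\infty$. We have assumed noninteracting carriers
with orbital-independent hopping along the wire, and a slab that contains the
whole texture, including its tails. For clean multichannel leads with
$\xi_1<\xi<\xi_*$, we do not know whether a curved wall can exceed $T_*$.

\end{document}
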